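\documentclass{article}
\usepackage{amssymb, amsmath}

\newcommand \la {\lambda}
\newcommand \R {{\cal R}}
\newcommand \U {{\cal U}}
\newcommand \W {{\cal W}}
\newcommand \LL {{\cal L}}
\newcommand \one {{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{An elementary proof of Bufetov's asymptotics for periodic
orbits of the Teichm{\"u}ller flow on the space of zippered rectangles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives an elementary proof of Bufetov's theorem on the growth
of the number of periodic orbits of the Teichm{\"u}ller flow, the orbits
being ordered by the norm of their renormalization matrices. The exponent
is obtained by counting integer points in a cube.

Fix a Rauzy class $\R$ on $m\geq 2$ symbols, and consider the
Teichm{\"u}ller flow $P^t$ on Veech's moduli space $\Omega_0(\R)$ of
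zippered rectangles. During one period, a periodic orbit $\gamma$ performs
a closed sequence of Rauzy operations. The product of their matrices is
the renormalization matrix $A(\gamma)$; the definitions are recalled in
Section \ref{prelim}. Put
$$
\|A\|=\max_j\sum_i|A_{ij}|,\qquad
Per(\R,T)=\{\gamma:\ \|A(\gamma)\|\leq e^T\}.
$$

\begin{theorem}[Bufetov \cite{bufetov}]
\label{main}
For every Rauzy class $\R$ on $m$ symbols,
$$
\lim_{T\to\infty}\frac{\log\# Per(\R,T)}{T}=m.
$$
\end{theorem}

{\bf Remark.} The matrix $A(\gamma)$ and its norm depend on the point of
$\gamma$ at which the period begins. We prove the theorem for an arbitrary
choice of these points.

\medskip

The plan of the proof is this. To a path of Rauzy operations with matrix
$A$, assign the integer vector $A\one$, where $\one=(1,\dots,1)$. The
Rauzy-Veech induction recovers the path from this vector, so there are
$O(N^m)$ paths of norm at most $N$. Conversely, run the induction on any
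positive integer vector. It halts when the two lengths to be compared are
equal. We then add $1$ to one of them and go on. If these ties are broken
suitably, the vector $\one$ is reached after a {\it bounded} number of
ties. The resulting path therefore has norm at most a constant times that
of the vector, and determines the vector up to boundedly many
possibilities. So the number of paths is comparable to $N^m$. Closing up
and concatenating the paths gives the theorem.

The proof in \cite{bufetov} applies the method of Margulis
\cite{margulis}. It relies on the finiteness of the smooth invariant
measure \cite{veech}, on mixing \cite{veechteich}, on bounds for the
density of Zorich's measure \cite{zorich}, and on an estimate from
\cite{bufetovclt} for the growth of renormalization matrices. None of these
is needed here, and no measure appears in the argument. The only results
we quote are the Perron-Frobenius and Brouwer theorems. They are used in
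the Appendix, which reproves Veech's classical description of periodic
orbits for completeness.

Eskin and Mirzakhani \cite{em}, Eskin, Mirzakhani and Rafi \cite{emr}, and
Hamenst{\"a}dt \cite{hamsymb} have since found the exact asymptotics for
closed geodesics in moduli space and in its strata, ordered by
{\it period}. These deeper theorems require control of excursions to
infinity; we neither use nor recover them.

Several ingredients of our argument have precedents. For $m=2$, the vectors
$A\one$ form the familiar tree of coprime pairs \cite{cw}. Boshernitzan
\cite{bosh} counted rational interval exchanges in his proof of unique
ergodicity. Our bound on the number of ties is a deterministic counterpart
of Kerckhoff's probabilistic argument \cite{kerckhoff}, which balances the
columns of the matrix one at a time; see also \cite[Appendix A]{agy} and
\cite{fougeron}. The device of attaching a fixed positive path is used in
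\cite{bufetov}. Approximating a growth rate by that of compact subsystems
is standard; for the Teichm{\"u}ller flow, see \cite{hamcomp}. What appears
to be new is the encoding of integer vectors by paths in
Subsection \ref{lower}.

\section{Rauzy-Veech induction.}
\label{prelim}

The material of this section is classical \cite{rauzy, veech}. We use the
two-row notation of \cite{mmy}.

\subsection{Rauzy operations and their matrices.}

Write a permutation $\pi$ as two rows of {\it letters}: the upper row
$1,\dots,m$ and the lower row $\pi^{-1}1,\dots,\pi^{-1}m$. All our
permutations are {\it irreducible}: no nonempty proper set of letters is an
initial segment of both rows. In particular, the last letters of the two
rows are distinct. We say that these two letters {\it compete}.

A Rauzy operation declares one competitor the {\it winner}: the lower one
for the operation $a$, the upper one for $b$. The other competitor, the
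{\it loser}, is removed from the end of its row and reinserted in that row
immediately after the winner. The other row is unchanged, so
\begin{equation}
\label{stays}
\mbox{\it the winner of an operation competes again in the next one.}
\end{equation}
The new permutation is read off by renumbering the letters along the upper
row. A Rauzy class $\R$ consists of all permutations reachable from a given
one. Repeating an operation rotates the letters that follow the winner in
the loser's row. Thus every operation can be undone, and any permutation of
$\R$ is reachable from any other.

A {\it path} $w$ from $\pi$ is a sequence of $n\geq0$ operations, or
{\it steps}, applied to $\pi$. It is {\it closed} if $n\geq 1$ and its final
permutation is $\pi$. When following a path, we let the letters keep their
initial names. If $\alpha_i$ wins and $\beta_i$ loses at the $i$-th step,
set
$$
B_i=E+E_{\alpha_i\beta_i},\qquad B(w)=B_1\cdots B_n,
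$$
where $E$ is the identity matrix and $E_{\alpha\beta}$ are the matrix
units. Veech's {\it renormalization matrix} $A(w)$ is $B(w)$ with its
columns listed in the order of the final upper row; it satisfies
$A(ww')=A(w)A(w')$.

We call $\|w\|=\|A(w)\|=\|B(w)\|$ the {\it norm} of $w$. The norm is
submultiplicative, and a single step has norm $2$. Since the matrix of a
step dominates a permutation matrix entrywise, the norm of a subpath never
exceeds that of the path. We call $w$ {\it positive} if all entries of
$A(w)$ are positive.

Now give the letters positive {\it lengths} $\la=(\la_1,\dots,\la_m)$. The
{\it Rauzy-Veech induction} lets the longer competitor win and subtracts
from its length that of the loser. It is undefined if the competitors have
equal lengths. If $\la'$ is a positive vector, then in $B_i\la'$ the letter
$\alpha_i$ is longer than $\beta_i$. Consequently, for every path $w$ from
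$\pi$ and every positive $\la'$,
\begin{equation}
\label{follows}
\mbox{\it the induction started at $(B(w)\la',\pi)$ follows $w$ and
arrives at $\la'$.}
\end{equation}

\begin{proposition}
\label{comb}
Let $\pi\in\R$.
\begin{enumerate}
\item Every letter competes at the end of some path from $\pi$.
\item There is a positive path from $\pi$ to any permutation of $\R$.
\end{enumerate}
\end{proposition}

Proof. 1. Let $J$ be the set of letters that compete at the end of no path
from $\pi$. Suppose that $\omega\in J$ and that $\alpha$ precedes $\omega$
in one of the rows. Only the last letter of a row is ever moved, and
$\omega$ is never last. Hence $\alpha$ always precedes $\omega$ in this
row, and is never last in it. Nor is $\alpha$ ever last in the other row,
for then its repeated wins would bring $\omega$ to the end. So
$\alpha\in J$. Thus $J$ is a proper initial segment of both rows, and is
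empty by irreducibility.

2. A step adds the winner's column of $B(w)$ to the loser's, so positive
entries stay positive when $w$ is prolonged. Suppose that, for some $i$,
the set $I=\{\alpha: B(w)_{i\alpha}>0\}$, which contains $i$, misses a
letter. Prolong $w$ until a letter of $I$ competes. Then prolong it by as
few steps as possible, perhaps none, until a letter $\beta\notin I$
competes. By (\ref{stays}), the other competitor lies in $I$. Let it win;
the entry $(i,\beta)$ becomes positive. Repeat until no zero entry is left,
and then continue to the required permutation. The Proposition is proved.

\medskip

Since $\R$ is finite, the paths in the first statement can be chosen with
at most $d$ steps, where $d$ depends only on $\R$.

\subsection{Zippered rectangles and periodic orbits.}

We describe zippered rectangles in the coordinates of \cite{bufetovclt}.
For $\delta\in{\mathbb R}^m$, let $u_\alpha$ be the sum of $\delta_\beta$
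over the letters $\beta$ preceding $\alpha$ in the upper row of $\pi$, and
let $v_\alpha$ be the same sum for the lower row. Set
$$
h(\delta)=v-u,\qquad
K_\pi=\{\delta:\ u_\alpha\leq 0\leq v_\alpha \mbox{ for all } \alpha\}.
$$
A {\it zippered rectangle} of unit area is a triple $x=(\la,\pi,\delta)$,
where $\la$ is positive, $\pi\in\R$, $\delta\in K_\pi$ and
$\langle\la,h(\delta)\rangle=1$. Define
$$
P^tx=(e^t\la,\pi,e^{-t}\delta),\qquad
\U x=(A^{-1}\la,\pi',A^{-1}\delta),
$$
where $A$ and $\pi'$ are the matrix and the final permutation of the step
that the induction takes at $(\la,\pi)$. These maps commute. The space
$\Omega_0(\R)$ is obtained by identifying $x$ with $\U x$, and $P^t$
descends to it.

The orbit $\gamma$ of $x$ in $\Omega_0(\R)$ is periodic when
$P^t\U^nx=x$ for some $t>0$ and $n\geq1$. The $n$ steps of the induction
then form a closed path $w$, and we say that $w$ {\it codes} $\gamma$.
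By (\ref{follows}), a closed path $w$ from $\pi$ arises in this way from
$x=(\la,\pi,\delta)$ exactly when, for some $\rho=e^t>1$,
\begin{equation}
\label{eigen}
A(w)\la=\rho\la,\qquad A(w)^{-1}\delta=\rho\delta.
\end{equation}

For a given $x$, the possible $n$ are the multiples of the least one.
Replacing $x$ by $P^s\U^jx$ shifts $w$ cyclically. Hence the paths coding
$\gamma$ are the powers of the cyclic shifts of a single closed path. The
matrix $A(\gamma)$ is the matrix of any one of these cyclic shifts. (In
\cite{bufetov}, equal consecutive operations are grouped into one symbol,
which does not affect the product.)

\begin{proposition}[Veech \cite{veech}]
\label{coding}
A closed path codes at most one periodic orbit. A positive closed path
codes exactly one.
\end{proposition}

A proof is given in the Appendix.

\section{Counting paths.}

Let $\W(\pi,N)$ be the set of all paths from $\pi$, closed or not, of norm
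at most $N$.

\begin{lemma}
\label{mainlemma}
There is a constant $c>0$, depending only on $\R$, such that for all
$\pi\in\R$ and $N\geq1$,
$$
cN^m\leq\#\W(\pi,N)\leq (mN)^m.
$$
\end{lemma}

We postpone the proof to Section \ref{proofsec} and first deduce
Theorem \ref{main}.

\medskip

Proof of Theorem \ref{main}. Distinct orbits are coded by distinct paths,
so
\begin{equation}
\label{upper}
\# Per(\R,T)\leq \#\R\cdot m^me^{mT}.
\end{equation}

For the lower bound, fix $\pi\in\R$. From each permutation of $\R$ choose a
positive path to $\pi$, and let $C$ bound the norms of these paths.

Fix $N\geq 1$. In the binary tree of paths from $\pi$, the set $\W(\pi,N)$
is a finite subtree containing the root. Hence exactly $\#\W(\pi,N)+1$
paths leave this subtree at their last step. They have norm at most $2N$,
and none of them is a prefix of another. Prolong each of them by the chosen
positive path back to $\pi$. We obtain a finite set $\LL$ of at least
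$cN^m$ positive closed paths from $\pi$, of norm at most $M=2CN$, and again
none is a prefix of another. Let $\ell$ be the largest number of steps in a
member of $\LL$.

The $(\#\LL)^k$ concatenations of $k\geq1$ members of $\LL$ are distinct
positive closed paths. Each such path $w$ codes a periodic orbit $\gamma$.
Every cyclic shift of $w$ is a subpath of a concatenation of $k+1$ members
of $\LL$. Therefore $\|A(\gamma)\|\leq M^{k+1}$, wherever the period of
$\gamma$ begins.

Each concatenation has at most $k\ell$ steps. An orbit whose shortest
coding path has $p$ steps is coded by at most
$p\lfloor k\ell/p\rfloor\leq k\ell$ paths with at most $k\ell$ steps. Taking
$k=\lfloor T/\log M\rfloor-1$, we obtain, for large $T$,
$$
\# Per(\R,T)\geq\frac{(cN^m)^k}{k\ell}.
$$
Since $\ell$ does not depend on $T$,
$$
\liminf_{T\to\infty}\frac{\log\# Per(\R,T)}{T}
\geq\frac{\log(cN^m)}{\log(2CN)}.
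$$
The right-hand side tends to $m$ as $N\to\infty$. Together with
(\ref{upper}), this proves the Theorem.

\section{Proof of Lemma \ref{mainlemma}.}
\label{proofsec}

\subsection{From paths to integer vectors.}

Let $w\in\W(\pi,N)$. By (\ref{follows}), the induction started at
$(B(w)\one,\pi)$ follows $w$ and arrives at $\one$, where it halts. Thus
the vector $B(w)\one$ determines $w$. Its coordinates are integers between
$1$ and $mN$, whence $\#\W(\pi,N)\leq(mN)^m$.

\subsection{From integer vectors to paths.}
\label{lower}

Start from $\pi$ and a vector $\la$ of positive integer lengths. Call a
letter {\it long} if its current length is at least $2$. While there is a
long letter, make a step according to the following rule.
\begin{enumerate}
\item[(i)] If some competitor is long, let the longer competitor win, or
the upper one if their lengths are equal.
\item[(ii)] If both competitors have length $1$, make the first step of a
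shortest path at whose end a long letter competes.
\end{enumerate}
In either case, if $\alpha$ wins and $\beta$ loses, replace $\la_\alpha$ by
$$
\max(1,\la_\alpha-\la_\beta).
$$
Call the step a {\it tie} if the competitors had equal lengths.

A step of type (i) decreases the sum of the lengths. Steps of type (ii)
change no length, and by Proposition \ref{comb} at most $d$ of them occur
in a row. So the procedure ends, at the vector $\one$. Let $w=w(\la)$ be the
path it has followed, and let
$\la=\la^{(0)},\la^{(1)},\dots,\la^{(n)}=\one$ be the successive vectors of
lengths. Writing $e_\alpha$ for the standard basis vectors, we have
\begin{equation}
\label{step}
B_i\la^{(i)}=\begin{cases}
\la^{(i-1)}+e_{\alpha_i},&\text{if the $i$-th step is a tie;}\\
\la^{(i-1)},&\text{otherwise.}
\end{cases}
\end{equation}
We make three observations.

\medskip

{\it There are at most $K=m+(m+1)d$ ties.} Call a step {\it critical} if it
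reduces the length of a long letter to $1$. Lengths never increase, so
there are at most $m$ critical steps. Every tie of type (i) is critical.
After a noncritical step of type (i), the winner is still long and, by
(\ref{stays}), still competes, so the next step is again of type (i).
Therefore a run of steps of type (ii) can begin only at the start or just
after a critical step. There are thus at most $m+1$ such runs, each of at
most $d$ steps.

\medskip

{\it The norm of $w(\la)$ is at most $2^K(\la_1+\dots+\la_m)$.} We have
$\la^{(i-1)}+e_{\alpha_i}\leq2\la^{(i-1)}$ coordinatewise. Since the
matrices $B_i$ are nonnegative, (\ref{step}) gives $B(w)\one\leq2^K\la$.
The sum of the coordinates of $B(w)\one$ is the sum of all entries of
$B(w)$, which is at least $\|w\|$.

\medskip

{\it At most $(K+1)^m$ vectors $\la$ give the same path.} A letter that has
won a tie has length $1$ from then on. A winner is never shorter than the
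loser, so all later wins of this letter are also ties. Thus, if $\alpha$
wins $k_\alpha$ ties in all, these are its last $k_\alpha$ wins in $w$. The
path $w$ and the numbers $k_1,\dots,k_m\in\{0,\dots,K\}$ therefore tell us
which steps are ties. Then (\ref{step}), read backwards from
$\la^{(n)}=\one$, determines $\la$.

\medskip

Now let $\la$ range over $\{1,\dots,L\}^m$, where
$L=\lfloor N/(2^Km)\rfloor$. All the paths $w(\la)$ lie in $\W(\pi,N)$, so
$$
\#\W(\pi,N)\geq\frac{L^m}{(K+1)^m}.
$$
If $L\geq1$, then $L\geq N/(2^{K+1}m)$, and we obtain the lower bound with
$c=(2^{K+1}m(K+1))^{-m}$. If $L=0$, the same bound holds because
$\W(\pi,N)$ contains the empty path. This completes the proof of
Lemma \ref{mainlemma}.

\section{Appendix: Closed paths and periodic orbits.}

Here we prove Proposition \ref{coding}. Every letter has a successor in at
least one row, so the vectors $u$ and $v$ determine $\delta$.

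Take any $\delta\in{\mathbb R}^m$, make a step with winner $\alpha$ and
loser $\beta$, and replace $\delta_\alpha$ by $\delta_\alpha-\delta_\beta$.
Only one coordinate of $(u,v)$ can change, namely that of the loser in the
row where it is moved:
\begin{equation}
\label{uv}
u_\beta\mapsto u_\beta-h_\alpha \ \mbox{ under } a,\qquad
v_\beta\mapsto v_\beta+h_\alpha \ \mbox{ under } b.
\end{equation}
Indeed, under $a$ the new value of $u_\beta$ is
$u_\alpha+\delta_\alpha-\delta_\beta$, while
$v_\alpha+\delta_\alpha=u_\beta+\delta_\beta=\sum_i\delta_i$. The case of
$b$ is symmetric. By (\ref{uv}), a step preserves the inequalities
$u\leq0\leq v$ and adds $h_\alpha$ to $h_\beta$. For a closed path $w$ from
$\pi$, with $A=A(w)$, it follows that
\begin{equation}
\label{cone}
A^{-1}K_\pi\subset K_\pi,\qquad h(A^{-1}\delta)=A^{\top}h(\delta).
\end{equation}

{\it Existence.} Let $w$ be positive, and let $\la$ be a positive
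eigenvector of $A$, with eigenvalue $\rho>1$. Consider the closed convex
set
$$
D=\{\delta\in K_\pi:\ \langle\la,h(\delta)\rangle=1\}.
$$
On $K_\pi$ we have $|u_\alpha|,|v_\alpha|\leq h_\alpha$. Hence $D$ is
bounded and contains a multiple of every nonzero vector of $K_\pi$; one
such vector is given by $\delta_i=i-\pi i$. By (\ref{cone}), the map
$\delta\mapsto\rho^{-1}A^{-1}\delta$ sends $D$ into itself. By Brouwer's
theorem it has a fixed point, which solves (\ref{eigen}).

\medskip

{\it Uniqueness.} Let $w$ be closed, and let $(\la,\pi,\delta)$ and
$(\la',\pi,\delta')$ be zippered rectangles of unit area solving
(\ref{eigen}), each with its own $\rho>1$. Replacing $w$ by a power, we may
assume that $w$ returns every letter to its place, so that $A=B(w)$.

Every letter $\alpha$ wins somewhere in $w$, since otherwise
$\rho\la_\alpha=(A\la)_\alpha=\la_\alpha$. Whenever the winner changes from
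$\beta$ to $\alpha$ along $ww$, the letter $\alpha$ beats $\beta$, by
(\ref{stays}), and so $A_{\alpha\beta}>0$. The successive winners thus form
a closed walk through all the letters in the graph of $A^\top$, and $A$ is
irreducible.

By (\ref{eigen}) and (\ref{cone}), $h(\delta)$ and $h(\delta')$ are
nonnegative eigenvectors of $A^\top$. The Perron-Frobenius theorem shows
that the two values of $\rho$ agree, that $\la'$ is proportional to $\la$,
and that $h(\delta')$ is proportional to $h(\delta)$. Moving the second
point along the flow, we arrange that $\la'=\la$. Both areas are $1$, so
$h(\delta')=h(\delta)$.

The vector $\eta=\delta-\delta'$ therefore has $h(\eta)=0$. By (\ref{uv}),
its vectors $u$ and $v$ do not change along $w$, so $A^{-1}\eta=\eta$. But
$A^{-1}\eta=\rho\eta$ with $\rho>1$. Hence $\eta=0$, and the two orbits
coincide. The Proposition is proved.

\end{document}
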